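\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[A short proof of Green function estimates]{A short proof of the Green function estimates on complements of low-dimensional uniformly rectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subset\R^n$ be uniformly rectifiable of dimension $d<n-1$, and let $D$ be a regularized distance to $\Gamma$. David, Feneuil, and Mayboroda proved that the Green function of $-\dv D^{d+1+\gamma-n}\nabla$ with pole at infinity, and more generally any positive solution that vanishes on a piece of $\Gamma$, is close to multiples of $D^{1-\gamma}$ in the sense of Carleson measures. Their argument goes through the $A_\infty$ property of the elliptic measure and the comparison principle.

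We give a short proof that needs neither. We add the same small constant to the solution and to an explicit approximate solution. This produces test functions that vanish on $\Gamma$, and an integration by parts then gives the estimate. From elliptic theory we use only the classical interior estimates, and from geometry only the Carleson condition on Tolsa's $\alpha$-numbers.

\medskip\noindent
{\sc R\'esum\'e.}
Nous donnons une preuve courte des estimations de David, Feneuil et Mayboroda sur la fonction de Green du compl\'ementaire d'un ensemble uniform\'ement rectifiable de codimension au moins deux. Elle n'utilise ni la mesure elliptique, ni le principe de comparaison.
\end{abstract}

\maketitle

\noindent{\bf Key words/Mots cl\'es.}
Green function, uniform rectifiability, regularized distance, degenerate elliptic equations, Carleson measures.

\tableofcontents

\section{Introduction}

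The uniformly rectifiable sets of David and Semmes \cite{DS} are, in co-dimension $1$, closely tied to the boundary behavior of harmonic functions; see \cite{AHMMT} and the references there. A set $\Gamma\subset\R^n$ of dimension $d\le n-2$ is invisible to the Laplacian. To study such sets, David, Feneuil, and Mayboroda \cite{DFM1,DFM2,DFM3} introduced on $\Omega:=\R^n\sm\Gamma$ the degenerate operators
\begin{equation}\label{defL}
L_{\beta,\gamma}:=-\dv w\nabla,\qquad w:=D_\beta^{d+1+\gamma-n},\qquad \beta>0,\quad -1<\gamma<1.
\end{equation}
Here $\sigma$ is an Ahlfors regular measure on $\Gamma$, and
\begin{equation}\label{defD}
D_\beta(X):=\Big(\int_\Gamma|X-y|^{-d-\beta}\,d\sigma(y)\Big)^{-1/\beta}
\end{equation}
is a smooth function comparable to $\dist(X,\Gamma)$. When $\Gamma$ is uniformly rectifiable, the associated elliptic measure is $A_\infty$ with respect to $\sigma$. This was proved by David and Mayboroda \cite{DM1}, and by Feneuil \cite{F} with a shorter argument.

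The operator $L_{\beta,\gamma}$ has a Green function $G^\infty$ with pole at infinity; see \cite[Section 6]{DEM} and \cite[Section 1]{DFM4}. All we need to know is that $G^\infty$ is continuous on $\R^n$, vanishes on $\Gamma$, and is a positive solution in $\Omega$. When $\sigma$ is the Lebesgue measure on a plane, $G^\infty$ is a multiple of $\dist(\cdot,\Gamma)^{1-\gamma}$. The purpose of this paper is to give a simple proof of the following theorem, which says that this remains almost true on uniformly rectifiable sets.

\begin{theorem}[David, Feneuil, and Mayboroda \cite{DFM4}]\label{ThG}
Suppose that $\Gamma\subset\R^n$ is uniformly rectifiable of dimension $d<n-1$, so that $\sigma$ satisfies \eqref{AR} and \eqref{UR} below. Let $\alpha,\beta>0$ and $\gamma\in(-1,1)$. Then every ball $B$ with center in $\Gamma$ satisfies
\[
\int_B\Big|\nabla\ln\Big(\frac{G^\infty}{D_\alpha^{1-\gamma}}\Big)\Big|^2D_\alpha^{d+2-n}\,dX\le C\sigma(B),
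\]
with $C=C(C_\sigma,C_0,\alpha,\beta,\gamma,d,n)$.
\end{theorem}

\noindent{\em Remarks:}
\begin{itemize}
\item The general result of \cite{DFM4} concerns all positive solutions that vanish on $\Gamma\cap3B$. We prove it in that generality, as Theorem \ref{Thu}.
\item Weak estimates of this kind were obtained in \cite{DM2}. Feneuil, Li, and Mayboroda \cite{FLM} proved the analogue in co-dimension $1$, using a corona decomposition and the $A_\infty$ property.
\item Feneuil and Li \cite{FL} take the theorem as an input to characterize uniform rectifiability in any co-dimension. We know of no proof of it other than the one in \cite{DFM4}.
\end{itemize}

The proof in \cite{DFM4} integrates by parts against a function that cuts off a neighborhood of $\Gamma$. The cut-off leaves behind a term which is essentially the integral of the logarithm of the Poisson kernel. To control it, the authors combine a Whitney covering, the comparison principle, the estimates between Green function and elliptic measure from \cite{DFM2}, and the $A_\infty$ theorem of \cite{DM1,F}.

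Our observation is that this term never has to be estimated. Suppose for a moment that $u$ and $h$ are two positive solutions that vanish on $\Gamma$, and set $v=\ln\frac{u+\epsilon}{h+\epsilon}$, where $\epsilon>0$. Then
\begin{equation}\label{idea}
w\,(h+\epsilon)|\nabla v|^2=\dv\big[(1-e^{-v})\,w\nabla u-v\,w\nabla h\big].
\end{equation}
Because of the shift by $\epsilon$, both $v$ and $1-e^{-v}$ vanish on $\Gamma$. So $\Gamma$ contributes nothing when we integrate \eqref{idea}, and only elementary terms remain. To see where the Poisson kernel went, take $w=1$, $h(t)=t$, and $u(t)=kt$ on the half-line. The left-hand side of \eqref{idea} then has integral $k-1-\ln k$, concentrated near $t=0$ when $\epsilon$ is small. Thus the logarithm has become part of a non-negative term, which Fatou's lemma discards. In the actual proof, $h$ is an explicit approximate solution, which adds just one error term.

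Let us say what is borrowed. The divergence free field $H$ of \eqref{defH} was used by Feneuil \cite{F}, following the ``magic'' case discovered in \cite{DEM}. For $\epsilon=0$, the way we pair our test functions with $w\nabla u$ and $H$ is that of \cite{DFM4}. Shifting two positive functions by $\epsilon$ before comparing their logarithms is a device of Lindqvist \cite{Li}, who used it for the first eigenvalue of the $p$-Laplacian. Lemma \ref{LemCM} is a variant of the two lemmas of \cite{F} on which \cite{DFM4} relies, and we prove it in full by the method of \cite[Section 5]{DFM3} and \cite[Section 2]{DEM}. What we believe to be new is the use of \eqref{idea} to remove the elliptic measure from the problem. The choice of $h$, which absorbs the auxiliary function $b$ of \cite{F,DFM4} and the terms that come from its gradient, is a second simplification.

Section \ref{Sdef} contains the definitions and the general statement. The proof is in Section \ref{Sproof}, apart from the geometric Lemma \ref{LemCM}, which is proved in Section \ref{Sgeo}.

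We write $A\lesssim A'$ when $A\le CA'$ with $C$ as in Theorem \ref{ThG}, and $A\approx A'$ when $A\lesssim A'\lesssim A$. Integrals with no specified measure are Lebesgue integrals, over $\Omega$ unless another set is indicated.

\section{Definitions and preliminary results}\label{Sdef}

Throughout, $d<n-1$ is an integer, $\Gamma\subset\R^n$ is closed, and $\sigma$ is a measure supported on $\Gamma$ which is Ahlfors regular:
\begin{equation}\label{AR}
C_\sigma^{-1}r^d\le\sigma(B(x,r))\le C_\sigma r^d\qquad\text{for }x\in\Gamma,\ r>0.
\end{equation}
We set $m:=n-d>1$, $\delta(X):=\dist(X,\Gamma)$, and, for $s>0$,
\[
I_s(X):=\int_\Gamma|X-y|^{-d-s}\,d\sigma(y)=D_s(X)^{-s}.
\]
Summing over dyadic annuli centered at $X$ gives
\begin{equation}\label{Is}
I_s\approx\delta^{-s},\qquad|\nabla I_s|\lesssim\delta^{-s-1}.
\end{equation}
In particular $D_s\approx\delta$, $w\approx\delta^{1+\gamma-m}$, and $|\nabla w|\lesssim w/\delta$. For $x\in\Gamma$ and $t\le r$, the set $B(x,r)\cap\{\delta\le t\}$ is covered by $C(r/t)^d$ balls of radius $2t$, so its volume is at most $Cr^dt^m$. Summing over dyadic values of $t$, we get
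\begin{equation}\label{vol}
\int_{B(x,r)}\delta^{s-m}\lesssim r^{d+s}\qquad\text{for }x\in\Gamma,\ r>0,\ s>0.
\end{equation}
The constants in \eqref{Is} and \eqref{vol} also depend on $s$.

A flat measure is a measure $\lambda\cH^d|_P$, where $\lambda>0$ and $P$ is an affine $d$-plane. For two measures $\mu$ and $\nu$, put
\[
\dist_{x,r}(\mu,\nu):=r^{-d-1}\sup_f\Big|\int f\,d\mu-\int f\,d\nu\Big|,
\]
where $f$ runs over the $1$-Lipschitz functions that vanish outside $B(x,r)$. This quantity satisfies the triangle inequality, and
\begin{equation}\label{mono}
\dist_{x,r}\le(r'/r)^{d+1}\dist_{x',r'}\qquad\text{when }B(x,r)\subset B(x',r').
\end{equation}
Let $\alpha_\sigma(x,r)$ be the infimum of $\dist_{x,r}(\sigma,\mu)$ over flat measures $\mu$. By \eqref{AR}, $\alpha_\sigma\lesssim1$. Tolsa \cite[Theorem 1.2]{T} proved that $\Gamma$ is uniformly rectifiable exactly when, for some $C_0$,
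\begin{equation}\label{UR}
\int_0^r\int_{B(x,r)}\alpha_\sigma(y,t)^2\,d\sigma(y)\frac{dt}t\le C_0\,\sigma(B(x,r))\qquad\text{for }x\in\Gamma,\ r>0.
\end{equation}
Like \cite{DFM4}, we take \eqref{UR} as the definition.

\medskip

We now introduce the approximate solution. Define
\begin{equation}\label{defH}
H(X):=\int_\Gamma\frac{X-y}{|X-y|^n}\,d\sigma(y),\qquad h:=\frac{I_{m-1}^2}{w\,I_m}.
\end{equation}
The field $H$ is divergence free in $\Omega$, because its kernel is. Since $|H|\le I_{m-1}$, \eqref{Is} yields
\begin{equation}\label{sizes}
h\approx\delta^{1-\gamma},\qquad|\nabla h|\lesssim h/\delta,\qquad wh\approx\delta^{2-m},\qquad|H|\lesssim\delta^{1-m}.
\end{equation}
The formula for $h$ comes from the flat case. Replace $\sigma$ by $\lambda\cH^d|_P$ in all the definitions, and write $t=\dist(X,P)$ and $c_s=\int_{\R^d}(1+|z|^2)^{-(d+s)/2}dz$. Then
\[
I_s=\lambda c_st^{-s},\qquad H=\lambda c_mt^{1-m}\nabla t,\qquad wh=\lambda c_{m-1}^2c_m^{-1}t^{2-m},
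\]
and $h$ is a constant multiple of $t^{1-\gamma}$. Therefore, with $\kappa:=(1-\gamma)(c_{m-1}/c_m)^2$,
\begin{equation}\label{flat}
w\nabla h-\kappa H=0\quad\text{and}\quad\nabla\ln\big(h/D_\alpha^{1-\gamma}\big)=0\qquad\text{for every flat measure.}
\end{equation}
Returning to $\sigma$, we measure the failure of \eqref{flat} by
\begin{equation}\label{defV}
\cV:=\delta^{m-1}\big(w\nabla h-\kappa H\big),\qquad\cW:=\delta\,\nabla\ln\big(h/D_\alpha^{1-\gamma}\big).
\end{equation}
Both fields are bounded, by \eqref{Is} and \eqref{sizes}. They are also dimensionless: if we translate and dilate space, and replace $\sigma$ by $E\mapsto r^{-d}\sigma(x+rE)$, then $\cV$, $\cW$, and $\alpha_\sigma$ keep their values at corresponding points and scales, and $C_\sigma$, $C_0$ do not change. The next lemma is our only use of \eqref{UR}.

\begin{lemma}\label{LemCM}
If \eqref{AR} and \eqref{UR} hold, then
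\[
\int_{B(x,r)}\big(|\cV|^2+|\cW|^2\big)\delta^{-m}\lesssim r^d\qquad\text{for }x\in\Gamma,\ r>0.
\]
\end{lemma}

We turn to the equation. A weak solution in an open set $U\subset\Omega$ is a function $u\in W^{1,2}_{loc}(U)$ such that $\int w\nabla u\cdot\nabla\varphi=0$ for all $\varphi\in C_0^\infty(U)$. We use the following classical facts \cite[Corollaries 8.11 and 8.21, Theorem 8.32]{GT}. Let $a$ be smooth in the unit ball, with $\Lambda^{-1}\le a\le\Lambda$ and $|\nabla a|\le\Lambda$, and let $u\ge0$ be a weak solution of $\dv a\nabla u=0$ there. Then $u$ is smooth, it is either positive or identically zero, and $|\nabla u(0)|\le C(n,\Lambda)u(0)$. After rescaling, this shows that
\begin{equation}\label{grad}
|\nabla u(X)|\lesssim u(X)/\delta(X)
\end{equation}
whenever $u\ge0$ is a weak solution of $L_{\beta,\gamma}u=0$ in $B(X,\delta(X)/2)$.

Let $W_{\gamma,0}$ be the completion of $C_0^\infty(\Omega)$ for the norm $\|f\|_\gamma=(\int|\nabla f|^2w)^{1/2}$. This is the space of functions with finite energy and zero trace used in \cite[Section 2]{DFM4}. We write $u\in W_{\gamma,0}(3B)$ when $u\varphi\in W_{\gamma,0}$ for all $\varphi\in C_0^\infty(3B)$. We need Hardy's inequality, which is known in much greater generality \cite{Le} but has a quick proof here.

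\begin{lemma}\label{LemHardy}
For $f\in W_{\gamma,0}$, we have $\int f^2\delta^{-2}w\lesssim\int|\nabla f|^2w$.
\end{lemma}

\begin{proof}
By density we may take $f\in C_0^\infty(\Omega)$. By \eqref{Is}, the field $F(X)=\int_\Gamma|X-y|^{\gamma-n-1}(X-y)\,d\sigma(y)$ satisfies $|F|\le I_{m-\gamma}\approx w/\delta$ and $-\dv F=(1-\gamma)I_{m+1-\gamma}\approx w/\delta^2$. Hence
\[
\int f^2\delta^{-2}w\lesssim-\int f^2\dv F=2\int fF\cdot\nabla f\lesssim\Big(\int f^2\delta^{-2}w\Big)^{1/2}\|f\|_\gamma.\qedhere
\]
\end{proof}

Here is the general form of the result, which is \cite[Theorem 2.21]{DFM4}.

\begin{theorem}\label{Thu}
Assume \eqref{AR} and \eqref{UR}, with $d<n-1$, and let $\alpha,\beta>0$ and $\gamma\in(-1,1)$. Let $B=B(x,r)$ with $x\in\Gamma$. Suppose that $u\in W_{\gamma,0}(3B)$ is a weak solution of $L_{\beta,\gamma}u=0$ in $\Omega\cap3B$, with $u\ge0$ and $u\not\equiv0$. Then
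\[
\int_B\Big|\nabla\ln\Big(\frac u{D_\alpha^{1-\gamma}}\Big)\Big|^2D_\alpha^{d+2-n}\le C\sigma(B),
\]
with $C=C(C_\sigma,C_0,\alpha,\beta,\gamma,d,n)$.
\end{theorem}

To deduce Theorem \ref{ThG}, we only have to check that $G^\infty\in W_{\gamma,0}(3B)$. Let $\varphi\in C_0^\infty(3B)$ and $g_t=(G^\infty-t)_+$, where $t>0$. Then $g_t\varphi$ is Lipschitz with compact support in $\Omega$, and testing the equation with $g_t\varphi^2$ gives $\|g_t\varphi\|_\gamma^2=\int g_t^2|\nabla\varphi|^2w$. This stays bounded as $t\to0$, because $w$ is locally integrable by \eqref{vol}. By weak compactness, $G^\infty\varphi\in W_{\gamma,0}$.

\section{Proof of Theorem \ref{Thu}}\label{Sproof}

The main estimate does not require any rectifiability.

\begin{proposition}\label{Prop}
Assume \eqref{AR} with $d<n-1$, and let $B=B(x,r)$ and $u$ be as in Theorem \ref{Thu}. Then
\begin{equation}\label{main}
\int_B\Big|\nabla\ln\frac uh\Big|^2\delta^{2-m}\le Cr^d+C\int_{2B}|\cV|^2\delta^{-m},
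\end{equation}
with $C=C(C_\sigma,\beta,\gamma,d,n)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thu} from Proposition \ref{Prop} and Lemma \ref{LemCM}]
By \eqref{defV}, we have $\nabla\ln(u/D_\alpha^{1-\gamma})=\nabla\ln(u/h)+\cW/\delta$. Since $D_\alpha^{d+2-n}\approx\delta^{2-m}$, the integral in the theorem is at most a constant times
\[
r^d+\int_{2B}\big(|\cV|^2+|\cW|^2\big)\delta^{-m}\lesssim r^d\approx\sigma(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
By scaling, we may assume that $B=B(0,1)$. Then $\delta<2$ on $2B$. Steps 1 to 3 collect crude bounds on $u$, and Step 4 is the integration by parts.

\medskip\noindent{\bf Step 1: Pointwise bounds on $u$.}
For $X\in\Omega$, the union of the rays from $X$ that meet $\Gamma$ has dimension at most $d+1<n$. So the segment $[X,Y]$ misses $\Gamma$ for almost every $Y$. In particular $\Omega\cap3B$ is connected, and $u>0$ there. By \eqref{grad},
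\begin{equation}\label{gradlog}
|\nabla\ln u|\lesssim\delta^{-1}\qquad\text{on }\Omega\cap2B.
\end{equation}
Let $X\in\Omega\cap2B$. We integrate \eqref{gradlog} along the segments $[X,Y]$ and use polar coordinates at $X$, to get
\[
\int_{2B}|\ln u(X)-\ln u(Y)|\,dY\lesssim\int_{2B}\frac{dY}{|X-Y|^{n-1}\delta(Y)}\lesssim\ln\frac4{\delta(X)}.
\]
For the last inequality, note that $B(X,\delta(X)/2)$ contributes at most $C$. So does each dyadic annulus around $X$ outside this ball, because $\int_{B(X,\rho)}\delta^{-1}\lesssim\rho^{n-1}$ for $\rho\ge\delta(X)$, by \eqref{vol} with $s=m-1$.

Multiplying $u$ by a constant does not affect \eqref{main}, so we may assume that $\int_{2B}\ln u=0$. Then there is a constant $N\ge1$, with the same dependence as $C$, such that
\begin{equation}\label{log}
|\ln u|\le N\ln(4/\delta)\qquad\text{on }\Omega\cap2B.
\end{equation}

\medskip\noindent{\bf Step 2: Admissible test functions.}
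Set $M:=(u+h)/\delta$. Then
\begin{equation}\label{Mfinite}
\int_{2B}M^2w<\infty.
\end{equation}
Indeed, for $u$ this follows from Lemma \ref{LemHardy}, since $u\in W_{\gamma,0}(3B)$. For $h$ it follows from \eqref{vol}, since $h^2\delta^{-2}w\approx\delta^{1-\gamma-m}$.

Call $f$ \emph{admissible} if it is locally Lipschitz in $\Omega$, vanishes outside $2B$, and satisfies $|f|/\delta+|\nabla f|\le C_fM$ on $2B$ for some constant $C_f$. We claim that in this case
\begin{equation}\label{test}
f\in W_{\gamma,0}\qquad\text{and}\qquad\int w\nabla u\cdot\nabla f=\int H\cdot\nabla f=0.
\end{equation}
For $t>0$, the function $f_t=f\min\{1,(\delta/t-1)_+\}$ is Lipschitz with compact support in $\Omega\cap3B$, so it satisfies \eqref{test}. Moreover, $\nabla(f-f_t)$ vanishes where $\delta>2t$, and is bounded by $3C_fM$. Finally, $|w\nabla u|+|H|\lesssim wM$ on $2B$, by \eqref{gradlog} and \eqref{sizes}. The claim follows from \eqref{Mfinite} and dominated convergence as $t\to0$.

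\medskip\noindent{\bf Step 3: An integral bound on $u$.}
Let $\psi(X)=(2-|X|)_+$ and $\phi=\psi^{N+1}$. We claim that
\begin{equation}\label{Mbound}
\int M^2\phi^2w\lesssim1.
\end{equation}
The part with $h$ is again bounded by \eqref{vol}, so we consider $J:=\int u^2\phi^2\delta^{-2}w$, which is finite. Both $u\phi$ and $u\phi^2$ are admissible, and $|\nabla(u\phi)|^2=\nabla u\cdot\nabla(u\phi^2)+u^2|\nabla\phi|^2$. By Lemma \ref{LemHardy} and \eqref{test},
\[
J\lesssim\int|\nabla(u\phi)|^2w=\int u^2|\nabla\phi|^2w\lesssim\int_{2B}u^2\psi^{2N}w.
\]
For $\tau>0$ we have $\psi^{2N}\le\tau^2\phi^2\delta^{-2}+(\delta/\tau)^{2N}$, as one sees by separating the cases $\psi\ge\delta/\tau$ and $\psi<\delta/\tau$. Since $u\delta^N\le4^N$ by \eqref{log}, we obtain
\[
J\le C\tau^2J+C(4/\tau)^{2N}\int_{2B}w.
\]
Now $\int_{2B}w\lesssim1$ by \eqref{vol}, and we get \eqref{Mbound} by choosing $\tau$ so that $C\tau^2=1/2$.

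\medskip\noindent{\bf Step 4: The integration by parts.}
For $\epsilon>0$, set
\[
v:=\ln\frac{u+\epsilon}{h+\epsilon},\qquad T:=\int w\,(h+\epsilon)|\nabla v|^2\phi^2.
\]
Note that $1-e^{-v}=(u-h)/(u+\epsilon)$. On $2B$, both $|v|$ and $|1-e^{-v}|$ are at most $(u+h)/\epsilon$, while $|\nabla v|\lesssim M/\epsilon$ and $e^{-v}\le1+h/\epsilon$ is bounded. Hence $T$ is finite, and $v\phi^2$ and $(1-e^{-v})\phi^2$ are admissible.

Since $(h+\epsilon)\nabla v=e^{-v}\nabla u-\nabla h$ and $w\nabla h=\kappa H+\delta^{1-m}\cV$, we have
\[
w\,(h+\epsilon)|\nabla v|^2=w\nabla u\cdot\nabla(1-e^{-v})-\kappa H\cdot\nabla v-\delta^{1-m}\cV\cdot\nabla v.
\]
We multiply by $\phi^2$, integrate, and apply \eqref{test} to the first two terms:
\[
\begin{split}
T&=-\int(1-e^{-v})\,w\nabla u\cdot\nabla(\phi^2)+\kappa\int v\,H\cdot\nabla(\phi^2)-\int\delta^{1-m}\cV\cdot\nabla v\,\phi^2\\
&=:T_1+T_2+T_3.
\end{split}
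\]
The constants below do not depend on $\epsilon$. By \eqref{gradlog}, $|1-e^{-v}|\,|\nabla u|\le(u+h)|\nabla u|/u\lesssim M$. Also $|\nabla(\phi^2)|\lesssim\phi$, so \eqref{Mbound} gives
\[
|T_1|\lesssim\int M\phi\,w\le\Big(\int M^2\phi^2w\Big)^{1/2}\Big(\int_{2B}w\Big)^{1/2}\lesssim1.
\]
Next, $(u+\epsilon)/(h+\epsilon)$ lies between $1$ and $u/h$. Thus $|v|\le|\ln(u/h)|\lesssim\ln(4/\delta)\lesssim\delta^{-1/2}$ on $2B$, by \eqref{log} and \eqref{sizes}, and
\[
|T_2|\lesssim\int_{2B}\delta^{1/2-m}\lesssim1
\]
by \eqref{vol}. Finally, since $w\,(h+\epsilon)\gtrsim\delta^{2-m}$, the Cauchy--Schwarz inequality gives
\[
|T_3|\lesssim T^{1/2}\Big(\int_{2B}|\cV|^2\delta^{-m}\Big)^{1/2}.
\]
As $T$ is finite, we conclude that $T\lesssim1+\int_{2B}|\cV|^2\delta^{-m}$. Recall that $\phi\ge1$ on $B$, and let $\epsilon\to0$. Fatou's lemma yields \eqref{main}.
\end{proof}

\section{Proof of Lemma \ref{LemCM}}\label{Sgeo}

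We shall compare $\sigma$ with a flat measure and use \eqref{flat}. Our kernels have tails, so we need to know that two flat measures which are close at one scale stay close at all larger scales. Versions of this fact appear in \cite[Section 5]{DFM3} and \cite[Section 2]{DEM}.

\begin{lemma}\label{Lemflat}
Let $\mu$ and $\nu$ be flat measures whose planes meet $B(x,r/2)$. Then $\dist_{x,R}(\mu,\nu)\lesssim\dist_{x,r}(\mu,\nu)$ for all $R\ge r$.
\end{lemma}

\begin{proof}
Assume that $x=0$ and $r=1$. Write $\mu=\lambda\cH^d|_P$ and $\theta=\dist_{0,1}(\mu,\nu)$, and let $S$ be the part of the plane of $\nu$ that lies in $\overline B(0,3/4)$. The function $f(y)=(3/4-|y|)_+\dist(y,S)$ is $3$-Lipschitz and vanishes on the plane of $\nu$, so $\int f\,d\mu\le3\theta$. Since $\int(3/4-|y|)_+\,d\mu\gtrsim\lambda$, there are points $p\in P$ and $q\in S$ with $\lambda|p-q|\lesssim\theta$.

Let $\mu'$ be the translate of $\mu$ by $q-p$. Then $\dist_{0,R}(\mu,\mu')\lesssim\lambda|p-q|/R\lesssim\theta$ for all $R\ge1$. The planes of $\mu'$ and $\nu$ both contain $q$, so by dilation $\dist_{q,\rho}(\mu',\nu)$ does not depend on $\rho$. By \eqref{mono},
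\[
\dist_{0,R}(\mu',\nu)\lesssim\dist_{q,2R}(\mu',\nu)=\dist_{q,1/4}(\mu',\nu)\lesssim\dist_{0,1}(\mu',\nu)\lesssim\theta.
\]
The triangle inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemCM}]
Set $\eta=\frac12\min\{\alpha,\beta,m-1\}$ and
\[
\alpha^*(x,r):=\sup_{j\ge0}2^{-j\eta}\alpha_\sigma(x,2^jr).
\]
We claim that for $X\in\Omega$, $x\in\Gamma\cap B(X,2\delta(X))$, and $4\delta(X)\le r\le8\delta(X)$,
\begin{equation}\label{point}
|\cV(X)|+|\cW(X)|\lesssim\alpha^*(x,r).
\end{equation}
To prove this, we normalize so that $x=0$ and $\delta(X)=1$. We take any $A>\alpha^*(0,r)$ and show that the left-hand side is at most $CA$. Since $\cV$ and $\cW$ are bounded, we may assume that $A$ is small.

\medskip\noindent{\bf Step 1: One flat measure for all scales.}
Let $r_j=2^jr$. For each $j\ge0$ there is a flat measure $\mu_j$ with $\dist_{0,r_j}(\sigma,\mu_j)\lesssim2^{j\eta}A$ whose plane meets $B(0,r_j/4)$. Indeed, some flat measure is within $2^{j\eta}A$ of $\sigma$. If its plane misses this ball, then the test function $(r_j/4-|y|)_+$ shows that $2^{j\eta}A\gtrsim1$, and we can use instead $\cH^d|_P$ for any plane $P$ through $0$.

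By \eqref{mono}, $\dist_{0,r_i}(\mu_i,\mu_{i+1})\lesssim2^{i\eta}A$. By Lemma \ref{Lemflat}, the same bound holds at all scales $r_j\ge r_i$. Summing over $i<j$, we see that $\mu:=\mu_0$ satisfies
\begin{equation}\label{allscales}
\dist_{0,r_j}(\sigma,\mu)\lesssim2^{j\eta}A\qquad\text{for all }j\ge0.
\end{equation}
Write $\mu=\lambda\cH^d|_P$. Since $A$ is small, the test function $(1-|y|)_+$ shows that $\lambda\gtrsim1$. The test function $(1-|y-X|)_+$, which vanishes on $\Gamma$, then shows that $P$ misses $B(X,1/2)$.

\medskip\noindent{\bf Step 2: Comparison of the potentials.}
Let $Z(\sigma)$ be the list of the values at $X$ of $H$, $I_s$, and $\nabla I_s$, for $s\in\{\alpha,\beta,m-1,m\}$. Let $Z(\mu)$ be the same list, computed with $\mu$. Each entry of $Z(\sigma)-Z(\mu)$ has the form $\int K(X-y)\,d(\sigma-\mu)(y)$, where $K$ is smooth away from $0$ and homogeneous of degree $-d-s$ for some $s\ge2\eta$.

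Choose a smooth $\chi$, supported in $\{1/4\le|z|\le1\}$, such that $\sum_{j\ge0}\chi(2^{-j}z)=1$ for $|z|\ge1/2$. The function $y\mapsto\chi(2^{-j}(X-y))K(X-y)$ vanishes outside $B(0,r_j)$, and its Lipschitz constant is at most $C2^{-j(d+1+s)}$. Neither measure charges $B(X,1/2)$, so \eqref{allscales} gives
\[
|Z(\sigma)-Z(\mu)|\lesssim\sum_{j\ge0}2^{-2j\eta}\dist_{0,r_j}(\sigma,\mu)\lesssim A.
\]
By \eqref{defH} and \eqref{defV}, $(\cV(X),\cW(X))=\Phi(Z(\sigma))$ for a fixed function $\Phi$, which is smooth on the set where the entries $I_s$ are positive. By \eqref{flat}, $\Phi(Z(\mu))=0$. By \eqref{Is}, $|Z(\sigma)|\lesssim1$ and its entries $I_s$ are bounded below. Since $A$ is small, the same is true on the segment from $Z(\sigma)$ to $Z(\mu)$. The mean value theorem gives $|\Phi(Z(\sigma))|\lesssim A$, which proves \eqref{point}.

\medskip\noindent{\bf Step 3: The Carleson estimate.}
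We drop the normalization and average the square of \eqref{point} over $x$ and $r$. With $\delta=\delta(X)$, this gives
\[
\big(|\cV(X)|^2+|\cW(X)|^2\big)\delta^{-m}\lesssim\delta^{-n}\int_{4\delta}^{8\delta}\int_{B(X,2\delta)}\alpha^*(x,r)^2\,d\sigma(x)\frac{dr}r.
\]
Now integrate over $X$ in a ball $B$ of radius $R$ centered on $\Gamma$. For a given pair $(x,r)$, the points $X$ that occur lie in $B(x,r)$ and satisfy $\delta(X)\approx r$. By Fubini's theorem,
\[
\begin{split}
\int_B\big(|\cV|^2+|\cW|^2\big)\delta^{-m}
&\lesssim\int_0^{8R}\int_{3B}\alpha^*(x,r)^2\,d\sigma(x)\frac{dr}r\\
&\le\sum_{j\ge0}2^{-2j\eta}\int_0^{2^{j+3}R}\int_{3B}\alpha_\sigma(x,r)^2\,d\sigma(x)\frac{dr}r\\
&\lesssim\sum_{j\ge0}2^{-2j\eta}(j+1)R^d\lesssim R^d.
\end{split}
\]
In the last line we used \eqref{UR} for $r\le3R$, and $\alpha_\sigma\lesssim1$ for $r>3R$. This proves Lemma \ref{LemCM}, and with it Theorems \ref{Thu} and \ref{ThG}.
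\end{proof}

\end{document}
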